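\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Sharp identifiability conditions and minimax rates\\ for semiparametric mixtures on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe a sample on the circle with density $pf(x-\alpha)+(1-p)f(x-\beta)$, where $\theta=(p,\alpha,\beta)$ and $f$ are unknown. Lacour and Pham Ngoc identified this model from the first four Fourier coefficients of $f$, and estimated $f$ at the rate $n^{-2s/(2s+1)}$ for Sobolev smoothness $s>1$ and well separated components. We prove that a set of real nonzero Fourier coefficients identifies almost every $\theta$ if and only if it contains at least four frequencies and their greatest common divisor is one. The first three coefficients are enough when the sign of the second is known. We then determine the minimax risk for $f$, up to constants, for every $s>0$ and every distance of $\beta-\alpha$ to $0$ and to $\pi$. It is attained without knowledge of $s$. The usual rate persists exactly down to $s=1/2$ and becomes $n^{-s}$ below. If the two locations may merge, the rate is $n^{-\min(s,2)/5}$.
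\end{abstract}

\section{Introduction}

Wind directions, headings of animals and hours of the day are observations on a circle, and their histograms often show two modes; see \cite{MJ} for an introduction to such data. To describe two populations without choosing a parametric family, one may suppose that they have the same shape up to a rotation. The sample $X_1,\dots,X_n$ on $\S^1=\R/2\pi\Z$ is then i.i.d.\ with density
\begin{equation}\label{model}
g_{\theta,f}(x)=pf(x-\alpha)+(1-p)f(x-\beta),\qquad \theta=(p,\alpha,\beta),
\end{equation}
and both $\theta$ and the density $f$ have to be recovered.

On the real line, \cite{BMV} and \cite{HWH} showed that symmetry of $f$ makes this model identifiable. \cite{BV} estimated $\theta$ by requiring the Fourier transform of $f$ to be real. The circular model is due to \cite{LPN}, whose results are, to our knowledge, the best available (we use the numbering of their arXiv version). They assume that the Fourier coefficients of $f$ of orders $1,2,3,4$ are real and nonzero. Their Theorem 1 gives identifiability up to a half-turn when $0<p<1/2$ and $\beta-\alpha\notin\{0,\pm2\pi/3,\pi\}$. Their Theorem 5 gives an asymptotically normal estimator of $\theta$, provided that a Hessian matrix is invertible. Their Theorem 7 gives an adaptive estimator of $f$ with quadratic risk $n^{-2s/(2s+1)}$, for Sobolev smoothness $s>1$ and for $\theta$ in a fixed compact set avoiding all degenerate values.

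\medskip

Our first aim is to find what identifiability requires of the Fourier coefficients. Theorem~\ref{generic} gives a necessary and sufficient condition for identifiability at almost every $\theta$: there must be at least four frequencies, with no common divisor, and it does not matter which they are. Theorem~\ref{irrational} gives an explicit condition on $\theta$ when there are infinitely many frequencies. Theorem~\ref{three} solves completely the case of the frequencies $1,2,3$. It shows that one sign can replace the fourth coefficient, and that this sign also removes the exception $\beta-\alpha=\pm2\pi/3$.

Our second aim is to obtain the minimax rate for $f$ over the whole range of smoothness and of separation from $0$ and $\pi$ (Theorem~\ref{minimax}). The rate of direct density estimation turns out to be attainable for $s\geq1/2$ and unattainable for $s<1/2$. The upper bound rests on a quantitative form of Theorem~\ref{three}, which also shows that the Hessian condition above always holds. Rates near the boundary of identifiability have been studied in other latent variable models, for instance by \cite{HK} for parametric mixtures and by \cite{AGN} for hidden Markov models. As in the former work, our lower bounds use mixing distributions whose low order expansions match.

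Section 2 contains the identifiability results. The estimation of $\theta$ is treated in Section 3 and that of $f$ in Section 4. The theorems are proved in Section 5.

\section{Identifiability}

We write $u^{\star l}=\int_{\S^1}u(x)e^{-ilx}\frac{dx}{2\pi}$ for the Fourier coefficients of a function $u$, and $u_\pi=u(\cdot-\pi)$. To fix the labels, parameters are taken in $\tilde\Theta=[0,1/2)\times\S^1\times\S^1$. We set $\theta+x=(p,\alpha+x,\beta+x)$ and
$$r=\frac p{1-p}\in[0,1),\qquad \delta=\beta-\alpha\in(-\pi,\pi].$$
Primed letters refer to a second parameter $\theta'$ or a second density $f'$, and derivatives are denoted by dots or by $\partial$. We call $\theta$ \emph{regular} if $p>0$ and $\delta\notin\{0,\pi\}$. In model \eqref{model},
$$g_{\theta,f}^{\star l}=M^l(\theta)f^{\star l},\qquad M^l(\theta)=(1-p)e^{-il\beta}(1+re^{il\delta}),$$
and $1-2p\leq|M^l(\theta)|\leq1$. An argument of $M^l(\theta)$ is
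$$\phi_l=\psi_l-l\beta,\qquad\text{where}\quad \psi_l=\arg(1+re^{il\delta})\in(-\pi/2,\pi/2).$$

For a nonempty set $\Lambda$ of positive integers, let
$$\F_\Lambda=\{f\text{ density on }\S^1:\ f^{\star l}\in\R\setminus\{0\}\text{ for all }l\in\Lambda\}.$$
The pairs $(\theta,f)$ and $(\theta+\pi,f_\pi)$ always give the same mixture. We say that $\theta$ is \emph{$\Lambda$-identifiable} if this is the only ambiguity: whenever $g_{\theta,f}=g_{\theta',f'}$ with $\theta'\in\tilde\Theta$ and $f,f'\in\F_\Lambda$, the pair $(\theta',f')$ equals $(\theta,f)$ or $(\theta+\pi,f_\pi)$.

As in \cite{LPN}, this is a question about $M^l$ alone. Call $\theta'\in\tilde\Theta\setminus\{\theta,\theta+\pi\}$ a \emph{$\Lambda$-twin} of $\theta$ if
\begin{equation}\label{twin}
M^l(\theta')/M^l(\theta)\in\R\qquad\text{for all }l\in\Lambda.
\end{equation}
Then $\theta$ is $\Lambda$-identifiable if and only if it has no $\Lambda$-twin. Indeed, equality of the mixtures implies \eqref{twin}, and $\theta'$ determines $f'$ because $M^l(\theta')$ never vanishes. Conversely, given a twin, put $f=\frac1{2\pi}+\epsilon\sum_{l\in\Lambda}2^{-l}\cos(lx)$ and $(f')^{\star l}=f^{\star l}M^l(\theta)/M^l(\theta')$. For small $\epsilon>0$ these are even densities in $\F_\Lambda$ with the same mixture.

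\begin{theorem}\label{generic}
The following statements are equivalent.
\begin{enumerate}
\item The set $\Lambda$ has at least four elements and $\gcd\Lambda=1$.
\item There is a nonzero polynomial $Q$ in two variables such that every $\theta\in\tilde\Theta$ with $Q(r,e^{-i\delta})\neq0$ is $\Lambda$-identifiable.
\item Lebesgue almost every $\theta\in\tilde\Theta$ is $\Lambda$-identifiable.
\end{enumerate}
\end{theorem}

Some exceptional set is unavoidable, since $\delta=0$ is never identifiable. For infinite $\Lambda$ we can be more explicit. Say that $\Lambda$ is \emph{aperiodic at infinity} if it is infinite and its greatest common divisor is still $1$ after the removal of any finite subset.

\begin{theorem}\label{irrational}
Let $0<p<1/2$. Then $\theta$ is $\Lambda$-identifiable for every $\Lambda$ aperiodic at infinity if and only if $\delta\notin\pi\Q$.
\end{theorem}

These results apply to symmetric densities with no assumption on any particular coefficient. Let $f$ be even and let $\Lambda=\{l\geq1:f^{\star l}\neq0\}$. An even density $f'$ giving the same mixture has the same set $\Lambda$. Hence, if $f$ has at least four nonzero harmonics and no period smaller than $2\pi$, then for almost every $\theta$ the pair $(\theta,f)$ is identified, up to the half-turn, among all even densities. This holds for every $p\in(0,1/2)$ and $\delta\notin\pi\Q$, unless $f$ is the sum of a trigonometric polynomial and a function of period $2\pi/N$ with $N\geq2$.

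\medskip

We now describe what the first three coefficients reveal. Two combinations of their phases are invariant under rotation:
$$A=2\psi_1-\psi_2,\qquad B=3\psi_1-\psi_3,\qquad H(r,\delta)=(A,B).$$
The map $H$ is odd in $\delta$, and it vanishes when $\theta$ is not regular. Let
$$h(x)=\frac{3x}2-\arctan\Big(3\tan\frac x2\Big),\qquad D=\{(x,y):0<x<\pi,\ h(x)<y<\pi\}.$$
We have $0<h(x)<x$ on $(0,\pi)$, and $h$ extends continuously by $h(0)=0$, $h(\pi)=\pi$.

\begin{theorem}\label{three}
The map $H$ is a diffeomorphism from $(0,1)\times(0,\pi)$ onto $D$. Moreover, let $\theta$ be regular.
\begin{enumerate}
\item It has a $\{1,2,3\}$-twin if and only if $|B|<\pi-h(\pi-|A|)$. This holds in particular when $|\delta|\geq2\pi/3$. The twin is unique up to the half-turn.
\item Suppose $g_{\theta,f}=g_{\theta',f'}$ with $\theta'\in\tilde\Theta$ and $f,f'\in\F_{\{1,2,3\}}$. If $f^{\star2}$ and $(f')^{\star2}$ have the same sign, then $(\theta',f')$ equals $(\theta,f)$ or $(\theta+\pi,f_\pi)$.
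\end{enumerate}
\end{theorem}

The condition $f^{\star2}>0$ holds for the centered, nonuniform von Mises, wrapped normal and wrapped Cauchy densities. Two coefficients cannot replace three in the second statement, even when their signs are known, because a continuous map from an open subset of $\R^3$ to $\R^2$ is never injective.

\section{Estimation for the parametric part}

Fix $P\in(0,1/2)$ and $\kappa\in(0,1/(16\pi))$. For $a,b\in[0,1/2]$ put
$$\Theta_{a,b}=\{\theta\in\tilde\Theta:\ p\leq P,\ a\leq|\delta|\leq\pi-b\}.$$
The numbers $a$ and $b$ may vanish or depend on $n$, and $p=0$ is allowed. The true pair $(\theta_0,f)$ belongs to $\Theta\times\F$, where one of the following holds.

\begin{assumption}\label{A3}
$\Theta=\Theta_{a,b}$, and $\F$ is the set of $f\in\F_{\{1,2,3\}}$ such that $f^{\star1}$, $f^{\star2}$ and $|f^{\star3}|$ are at least $\kappa$.
\end{assumption}

\begin{assumption}\label{A4}
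$\Theta=\{\theta\in\Theta_{a,b}:\ \big||\delta|-2\pi/3\big|\geq\kappa\}$, and $\F$ is the set of $f\in\F_{\{1,2,3,4\}}$ such that $f^{\star1}$, $|f^{\star2}|$, $|f^{\star3}|$ and $|f^{\star4}|$ are at least $\kappa$.
\end{assumption}

The sign of $f^{\star1}$ only serves to choose between $f$ and $f_\pi$. Assumption~\ref{A4} is a quantitative form of Assumptions 2 and 3 of \cite{LPN}.

Under Assumption~\ref{A3}, let $m=3$, $I_1=I_2=[0,\infty)$ and $I_3=\R$. Under Assumption~\ref{A4}, let $m=4$, $I_1=[0,\infty)$ and $I_2=I_3=I_4=\R$. With $g=g_{\theta_0,f}$, we have $g^{\star l}\overline{M^l(\theta_0)}\in I_l$ for $1\leq l\leq m$. We therefore set
$$\widehat{g^{\star l}}=\frac1{2\pi n}\sum_{k=1}^ne^{-ilX_k},\qquad S_n(\theta)=\sum_{l=1}^m\dist\Big(\widehat{g^{\star l}}\,\overline{M^l(\theta)},\,I_l\Big)^2,$$
and let $\hat\theta_n$ be a measurable minimizer of $S_n$ on $\Theta$. This is the contrast of \cite{BV} and \cite{LPN}, with the diagonal terms kept and the known signs taken into account. In the next statement, differences of angles are measured on the circle.

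\begin{theorem}\label{param}
Let $\omega(\theta)=p|\delta|^5(\pi-|\delta|)^3$. Under Assumption~\ref{A3} or~\ref{A4}, there is a constant $C$ depending only on $P$ and $\kappa$ such that, for all regular $\theta_0\in\Theta$, all $f\in\F$ and all $n\geq1$,
$$\E\|\hat\theta_n-\theta_0\|^2\leq\frac C{n\,\omega(\theta_0)^2}.$$
\end{theorem}

Theorem~\ref{three} also removes the invertibility hypothesis from Theorem 5 of \cite{LPN}.

\begin{corollary}
Let $\theta_0$ be regular, let $f\in\F_{\{1,2,3\}}$ and put $J^l(\theta)=\Im\big(\overline{g^{\star l}}M^l(\theta)\big)$. Then $2\sum_{|l|\leq4}\dot J^l(\theta_0)\dot J^l(\theta_0)^\top$ is positive definite.
\end{corollary}

\begin{proof}
For $l=1,2,3$ we have $\dot J^l(\theta_0)=f^{\star l}|M^l(\theta_0)|^2\dot\phi_l(\theta_0)$. By Theorem~\ref{three}, the functions $\phi_1$, $A=2\phi_1-\phi_2$ and $B=3\phi_1-\phi_3$ are local coordinates at $\theta_0$. So these three gradients are linearly independent.
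\end{proof}

\section{Nonparametric part}

We use the norm $\|u\|_2^2=\sum_{l\in\Z}|u^{\star l}|^2$ and the Sobolev balls
$$W(s,R)=\Big\{u:\ \sum_{l\in\Z}(1+l^2)^s|u^{\star l}|^2\leq R^2\Big\}.$$
The resolution level is chosen by penalized projection \citep{BM}. In contrast with \cite{LPN}, we choose it for $g$, before dividing by $M^l(\hat\theta_n)$. With $\mathcal L=\{2^j:j\geq0,\ 2^j\leq n\}$, let
\begin{gather*}
\hat L=\argmin_{L\in\mathcal L}\Big\{-\sum_{|l|\leq L}|\widehat{g^{\star l}}|^2+\frac{2L+1}n\Big\},\\
\hat f(x)=\sum_{|l|\leq\hat L}\frac{\widehat{g^{\star l}}}{M^l(\hat\theta_n)}e^{ilx}.
\end{gather*}
This estimator uses $\Theta$, but neither $s$ nor $R$. Put $a_n=a\vee n^{-1/10}$, $b_n=b\vee n^{-1/6}$ and
\begin{equation}\label{rate}
\Psi_n=n^{-\frac{2s}{2s+1}}+\frac{a_n^{2(s\wedge2)}}{(na_n^{10})^{s\wedge1}}+\frac1{nb_n^6}+\frac1{(nb_n^4)^s}.
\end{equation}

\begin{theorem}\label{minimax}
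Let $s>0$ and $R>0$, and suppose that Assumption~\ref{A3} or~\ref{A4} holds. There are constants $c,C>0$, depending only on $s,R,P,\kappa$, such that for all $a,b\in[0,1/2]$ and $n\geq1$,
$$\sup_{\theta_0\in\Theta}\ \sup_{f\in\F\cap W(s,R)}\E_{\theta_0,f}\|\hat f-f\|_2^2\leq C\Psi_n.$$
If $R^2>(2\pi)^{-2}+2\kappa^2\sum_{l=1}^4(1+l^2)^s$ and $n\geq2^{10}$, then also
$$\inf_{\tilde f}\ \sup_{\theta_0\in\Theta}\ \sup_{f\in\F\cap W(s,R)}\E_{\theta_0,f}\|\tilde f-f\|_2^2\geq c\Psi_n,$$
where the infimum is over all estimators.
\end{theorem}

The condition on $R$ only asks that the ball have room for four coefficients of size $\kappa$. Since the constants do not depend on $a$ and $b$, the theorem covers the following situations.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
separation & smoothness & minimax risk\\\hline
$a,b>0$ fixed & $s\geq1/2$ & $n^{-2s/(2s+1)}$\\
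$a,b>0$ fixed & $0<s<1/2$ & $n^{-s}$\\
$a=0$, $b>0$ fixed & $0<s\leq2$ & $n^{-s/5}$\\
$a=0$, $b>0$ fixed & $s\geq2$ & $n^{-2/5}$\\
$b=0$ & $s>0$ & $1$
\end{tabular}
\end{center}
For $s\geq2$, the rate of the first line is kept if and only if $a\wedge b$ is at least of order $n^{-1/(12s+6)}$. The second line has a simple cause. The locations are known only up to $n^{-1/2}$, and a rotation of this size reverses the sign of a harmonic of order $\sqrt n$.

\begin{remark}
A bound $\kappa>0$ is needed for any uniform result, including the uniform statement in Theorem 7 of \cite{LPN}. Suppose that $\Theta$ contains $\theta$ and $\theta+\pi/L$ for some $L\geq5$, and let $f_\pm=\frac1{2\pi}+\epsilon\sum_{l=1}^4\cos(lx)\pm c\cos(Lx)$ with $c$ small and fixed. Then $g_{\theta,f_+}-g_{\theta+\pi/L,f_-}=O(\epsilon)$, while $f_+-f_-$ does not depend on $\epsilon$. Letting $\epsilon\to0$ for each $n$ shows that the minimax risk does not tend to zero.
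\end{remark}

\begin{remark}\label{norm}
In their Theorem 7, \cite{LPN} leave the sign of $f^{\star1}$ free and take a compact set $\Theta$ of regular parameters with $\alpha,\beta\in[0,\pi)$ and $|\delta|\neq2\pi/3$. The upper bounds in the first two lines of the table hold there too, when $|f^{\star l}|\geq\kappa$ for $1\leq l\leq4$. One takes $m=4$ and all $I_l=\R$. The proof is the same, with a constant depending on $\Theta$.
\end{remark}

\begin{remark}\label{even}
All five rates in the table remain optimal if $f$ is required to be even, and so does \eqref{rate} for all $a,b$ when $s\notin(1,2)$. We do not determine the rate over this smaller class when $1<s<2$ and $n^{-1/10}\ll a\ll1$.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem~\ref{generic} (arbitrary frequencies)}

Put $z=e^{-i\delta}$, $z'=e^{-i\delta'}$ and $c=e^{2i(\beta-\beta')}$. Comparing $M^l/\overline{M^l}$ at $\theta$ and $\theta'$, we see that $M^l(\theta')/M^l(\theta)$ is real if and only if
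\begin{equation}\label{w}
w_l(r,z)=c^l\,w_l(r',z'),\qquad\text{where}\quad w_l(r,z)=\frac{1+rz^{-l}}{1+rz^l}.
\end{equation}

$\bullet$ \emph{1 implies 2.} Choose a finite set $\Lambda_1\subset\Lambda$ with at least four elements and $\gcd\Lambda_1=1$. Let $Q$ be the product of the polynomials that Lemma~\ref{four} below attaches to the four-element subsets of $\Lambda_1$. Suppose that $Q(r,z)\neq0$ and that \eqref{twin} holds. The second alternative of the lemma is impossible since $rr'<1$. So $r'z'^l=rz^l\neq0$ for $l\in\Lambda_1$, which gives $r'=r$ and $z'=z$. Then \eqref{w} gives $c=1$, that is, $\theta'\in\{\theta,\theta+\pi\}$.

$\bullet$ \emph{2 implies 3.} The function $(r,\delta)\mapsto Q(r,e^{-i\delta})$ is real analytic and not identically zero, so its zero set is negligible.

$\bullet$ \emph{3 implies 1.} If $\gcd\Lambda=N\geq2$, then $\theta+\pi/N$ is a twin of every $\theta$. It remains to find a nonempty open set of parameters with twins when $\#\Lambda\leq3$. Enlarging $\Lambda$, we may assume $\Lambda=\{l_1<l_2<l_3\}$. The case $l_3=3$ is part of Theorem~\ref{three}, whose proof is independent of this one. So let $l_3\geq4$.

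With $t=1-2p$, $x=\delta/2$ and $\mu=\beta-x$, we have $M^l=e^{-il\mu}(\cos lx-it\sin lx)$. Thus
$$\phi_{l_j}\equiv-l_j(\mu+\Gamma_j)\pmod\pi,\qquad \Gamma_j(t,x)=l_j^{-1}\arctan(t\tan l_jx).$$
If $\Gamma_2-\Gamma_1$ and $\Gamma_3-\Gamma_1$ take the same values at $(t,x)$ and $(t',x')$, a suitable choice of $\mu'$ gives \eqref{twin}. Let
$$\tau_j(x)=l_j^{-1}\tan(l_jx),\qquad q=\frac{\tau_2-\tau_1}{\tau_3-\tau_1}.$$
There are at least four units modulo $2l_3$, so there is an integer $k$ coprime to $2l_3$ with $1<k<l_3$. At $x_1=\pi/(2l_3)$ and at $x_2=kx_1$, the function $\tau_3$ has a pole while $\tau_1$ and $\tau_2$ are finite. Hence $q$ vanishes at both points. The zero at $x_1$ is simple because $\tau_2(x_1)>\tau_1(x_1)$. We can therefore find $y_1$ near $x_1$ and $y_2$ near $x_2$, with $0<y_1<y_2<\pi/2$, such that $q(y_1)=q(y_2)\neq0$ and $\dot q(y_1)\neq0$.

The map
$$(t,x)\longmapsto\Big(\Gamma_3-\Gamma_1,\ \frac{\Gamma_2-\Gamma_1}{\Gamma_3-\Gamma_1}\Big)$$
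extends analytically to neighbourhoods of $(0,y_1)$ and $(0,y_2)$, and takes the value $(0,q(y_1))$ at both points. Its Jacobian at $(0,y_1)$ is $(\tau_3-\tau_1)(y_1)\,\dot q(y_1)\neq0$. So every $(t,x)$ near $(0,y_2)$ with $t>0$ has the same image as some $(t',x')$ near $(0,y_1)$, and necessarily $t'\neq0$. If $t'<0$, we replace $(t',x')$ by $(-t',-x')$, which leaves each $\Gamma_j$ unchanged. Since $|\delta'|\neq|\delta|$, we obtain a twin. \qed

\begin{lemma}\label{four}
Let $l_1<l_2<l_3<l_4$ be positive integers and $K=\{\pm l_1,\dots,\pm l_4\}$. There is a nonzero polynomial $Q$ with the following property. Let $r,z,r',z',c$ be complex numbers such that $Q(r,z)\neq0$, $z'c\neq0$ and $(1+rz^k)(1+r'z'^k)\neq0$ for $k\in K$. If \eqref{w} holds for $l=l_1,\dots,l_4$, then $rz\neq0$ and
$$r'z'^k=rz^k\ \text{ for all }k\in K,\qquad\text{or}\qquad r'z'^k=(rz^k)^{-1}\ \text{ for all }k\in K.$$
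\end{lemma}

\begin{proof}
The existence of a solution $(r',z',c)$ that violates the conclusion is a first order property of $(r,z)$. By quantifier elimination \citep[Section 3.2]{Marker}, it is equivalent to a Boolean combination of polynomial equations in $(r,z)$ with integer coefficients, which is the same in all algebraically closed fields of characteristic zero. Let $Q$ be $rz$ times the product of the nonzero polynomials that occur. The property has the same truth value wherever $Q\neq0$. It is thus enough to prove the conclusion for one algebraically independent pair $(r,z)$ in one such field.

We use the field of Hahn series $\sum_x c_xT^x$, with complex coefficients and well ordered sets of real exponents. It is algebraically closed \citep{MacLane}. Let $v$ denote the smallest exponent of a series, with $v(0)=\infty$. Every nonzero series can be written uniquely as $\zeta T^xe^u$ with $\zeta\in\C\setminus\{0\}$ and $v(u)>0$. Fix an irrational $\epsilon\in(0,1/2)$ and take
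$$z=T,\qquad r=T^\rho,\qquad \rho=l_2+\epsilon.$$
Let $(r',z',c)$ be a solution in this field.

\medskip
\textbf{Step 1}- We show that we may assume $v(r')=\rho$, $v(z')=1$ and $v(c)=0$.

Let $\ell=(l_1,\dots,l_4)$, let $e_1,\dots,e_4$ be the canonical basis of $\R^4$, and put $V_j=-v(w_{l_j}(r,z))$ and $V_j'=-v(w_{l_j}(r',z'))$. Then
\begin{equation}\label{V}
V=(0,0,l_3-\rho,l_4-\rho),\qquad V'=V+v(c)\ell.
\end{equation}
In particular $V'\notin\R\ell$, so $r'\neq0$. Also, $V'_1=0$ implies $v(c)=0$ and $V'=V$. Since $\rho$ is irrational, a subspace that is spanned by rational vectors and contains $V$ must contain $e_3$ and $e_4$. If $V'\in\mathrm{span}(U,e_j)$ with $U\in\Q^4$, it follows that $\mathrm{span}(\ell,U,e_j)=\mathrm{span}(\ell,e_3,e_4)$. Therefore
\begin{equation}\label{star}
V'\in\mathrm{span}(U,e_j),\ U\in\Q^4\quad\Longrightarrow\quad j\in\{3,4\}\ \text{ and }\ U_1/l_1=U_2/l_2.
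\end{equation}

We have $w_l(1/r',1/z')=z'^{2l}w_l(r',z')$. So $(1/r',1/z',c/z'^2)$ is also a solution, and this substitution exchanges the two alternatives of the lemma. We may thus assume $\rho'=v(r')\geq0$. Let $\tau=v(z')$ and $n_k=v(1+r'z'^k)$, so that $V'_j=n_{l_j}-n_{-l_j}$.

$\bullet$ Suppose $\tau=0$. Then $\rho'=0$, since otherwise $V'=0$. Write $r'=\eta e^{u_1}$ and $z'=\zeta e^{u_2}$ with $\eta,\zeta\in\C\setminus\{0\}$, and let $\mu=\min(v(u_1),v(u_2))>0$. This number is finite, again because $V'\neq0$. Let $K_0=\{k\in K:\eta\zeta^k=-1\}$. For $k\notin K_0$ we have $n_k=0$. For $k\in K_0$ we have $n_k=v(u_1+ku_2)$, which equals $\mu$ for all but at most one $k$. Hence
$$V'=\mu U+\sigma e_j,\qquad U_i=\mathbf 1_{K_0}(l_i)-\mathbf 1_{K_0}(-l_i),$$
for some $j$ and some real $\sigma$. By \eqref{star}, $j\in\{3,4\}$ and $U_1=U_2=0$, so $V'=V$. Let $i$ be the other element of $\{3,4\}$. Then $U_i=1$ and $\mu=l_i-\rho\geq1-\epsilon>\epsilon$.

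If $K_0$ contained two opposite elements, we would have $\eta^2=1$, and $K_0$ would be symmetric, contrary to $U_i=1$. As $U_1=U_2=0$, none of $\pm l_1,\pm l_2$ belongs to $K_0$. So the value of $w_{l_2}^{l_1}w_{l_1}^{-l_2}$ at $(r',z')$ is a complex constant plus terms of exponent at least $\mu$. By \eqref{w} it equals the value at $(r,z)$, which begins with $1+l_1T^\epsilon$. This is a contradiction.

$\bullet$ Suppose $\tau\neq0$ and $\rho'=l_j|\tau|$ for some $j$. Then
$$V'=\pm\big(|\tau|U-\sigma e_j\big),\qquad U_i=(l_i-l_j)_+,\quad\sigma\geq0.$$
By \eqref{star}, $j\in\{3,4\}$. Thus $V'_1=0$ and $V'=V$. But $V'_3V'_4\leq0<V_3V_4$, a contradiction.

$\bullet$ In the remaining case, $\tau\neq0$ and $V'_j/l_j=\mathrm{sign}(\tau)\,(|\tau|-\rho'/l_j)_+$ for all $j$. Here $\rho'>0$ because $V'\notin\R\ell$. The function $l\mapsto(|\tau|-\rho'/l)_+$ is strictly increasing where it is positive. By \eqref{V} it has the same value at $l_1$ and $l_2$, so this value is zero. Hence $v(c)=0$ and $V'=V$. The last two coordinates give $\tau=1$ and $\rho'=\rho$.

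\medskip
\textbf{Step 2}- We can now write
$$c=c_0e^{u_0},\qquad r'=\eta re^{u_1},\qquad z'=\zeta ze^{u_2},$$
with $c_0,\eta,\zeta\in\C\setminus\{0\}$ and all $v(u_i)>0$. We must show that $u_1=u_2=0$ and that $\chi_k=\eta\zeta^k$ equals $1$ for every $k\in K$.

Let $s_k=-1$ for $k\in\{-l_3,-l_4\}$ and $s_k=1$ for the other $k\in K$. Put $y_k=(rz^k)^{s_k}$ and $y'_k=(r'z'^k)^{s_k}$. Then $v(y_{-l_2})=\epsilon$, and $v(y_k)>\epsilon$ for the other $k$. Since $y'_k=\chi_k^{s_k}y_ke^{s_k(u_1+ku_2)}$, expanding the logarithm gives
$$D_k:=\log(1+y'_k)-\log(1+y_k)=E_k+\lambda_k(u_1+ku_2),\qquad v(\lambda_k)=v(y_k),$$
where $E_k=\log(1+\chi_k^{s_k}y_k)-\log(1+y_k)$. If $\chi_k=1$ then $E_k=0$, and otherwise $v(E_k)=v(y_k)$. Removing the leading monomials from \eqref{w} and taking logarithms, we get
$$l_ju_0+\mathbf 1_{\{j\geq3\}}(u_1-l_ju_2)+D_{-l_j}-D_{l_j}=0,\qquad j=1,\dots,4.$$
Write $\lambda=\lambda_{-l_2}$, and let $o(y)$ denote any series of valuation larger than $v(y)$. The four equations read
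$$\begin{pmatrix}
l_1&o(\lambda)&o(\lambda)\\
l_2&\lambda+o(\lambda)&-l_2\lambda+o(\lambda)\\
l_3&1+o(1)&-l_3+o(1)\\
l_4&1+o(1)&-l_4+o(1)
\end{pmatrix}
\begin{pmatrix}u_0\\u_1\\u_2\end{pmatrix}
=\big(E_{l_j}-E_{-l_j}\big)_{1\leq j\leq4}.$$
Let $\nu_j$ be the minor obtained by deleting row $j$. To leading order, $\nu_1,\dots,\nu_4$ are
$$l_2(l_3-l_4),\qquad l_1(l_3-l_4),\qquad l_1(l_2-l_4)\lambda,\qquad l_1(l_2-l_3)\lambda.$$
As the system has a solution, $\sum_j(-1)^j\nu_j(E_{l_j}-E_{-l_j})=0$. When they are nonzero, the eight terms $\nu_jE_{\pm l_j}$ have valuations
$$l_2\pm l_j+\epsilon\quad(j=1,2),\qquad l_j-l_2\ \text{ and }\ l_j+l_2+2\epsilon\quad(j=3,4).$$
These eight numbers are distinct, so no cancellation is possible. Hence all $E_k$ vanish and all $\chi_k$ equal $1$. Since $\nu_1\neq0$, the system then gives $u_0=u_1=u_2=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{irrational} (irrational separation)}

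We use the Skolem--Mahler--Lech theorem \citep{Lech}: the set of positive integers at which a sequence $\sum_{j=1}^Jc_j\xi_j^{\,l}$, with $c_j\in\C$ and $\xi_j\in\C\setminus\{0\}$, vanishes is the union of a finite set and finitely many infinite arithmetic progressions. Its relevance to the recovery of shifts from Fourier samples was pointed out by \cite{BSY}.

Let $\delta\notin\pi\Q$, let $\Lambda$ be aperiodic at infinity, and suppose \eqref{twin}. Apply the theorem to $\Im\big(M^l(\theta')\overline{M^l(\theta)}\big)$. For all but finitely many $l\in\Lambda$, there is $N\geq1$ such that \eqref{w} holds at $l+Nk$ for every $k\geq0$. For $|y|=1$,
$$\frac{1+ry}{1+r/y}=ry+(1-r^2)\sum_{j\leq0}(-r)^{-j}y^j.$$
Put $u=e^{iN\delta}$ and $u'=e^{iN\delta'}$. Taking $y=e^{il\delta}u^k$, and similarly for $\theta'$, we expand both sides of \eqref{w} as absolutely convergent sums of sequences $k\mapsto\xi^k$ with $|\xi|=1$. Such an expansion is unique, as one sees by taking Ces\`aro means.

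On the left the frequencies are $u^j$, $j\leq1$, and they are distinct. So $r'>0$, the number $u'$ is not a root of unity, and $c^Nu'^j=u^{\sigma(j)}$ for a bijection $\sigma$ of $\{j\in\Z:j\leq1\}$. Since $u'=u^{\sigma(j)-\sigma(j-1)}$, the map $\sigma$ is affine, hence it is the identity. The coefficients for $j=0$ and $j=1$ give
$$1-r^2=c^l(1-r'^2),\qquad re^{il\delta}=c^lr'e^{il\delta'}.$$
Thus $c^l=1$, $r'=r$ and $e^{il(\delta-\delta')}=1$. These integers $l$ have greatest common divisor $1$, so $\theta'\in\{\theta,\theta+\pi\}$.

Conversely let $\delta\in\pi\Q$. The continuous map $r'\mapsto w_1(r,z)/w_1(r',z)$ from $(0,1)$ to the unit circle is either identically $1$ or covers an arc. So for some $r'\neq r$ its value $c$ is a root of unity. Choose $N$ with $z^N=c^N=1$. Then \eqref{w} holds with $z'=z$ on $\Lambda=\{1+Nk:k\geq0\}$, which is aperiodic at infinity. \qed

\subsection{Proof of Theorem~\ref{three} (three coefficients)}

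Let $\Omega=(0,1)\times(0,\pi)$ and $m_l=|1+re^{il\delta}|$. With $y=e^{i\delta}$, the numbers $A$, $B$ and $B-A$ are arguments of $(1+ry)^2(1+r\bar y^2)$, $(1+ry)^3(1+r\bar y^3)$ and $(1+ry)(1+ry^2)(1+r\bar y^3)$. Taking imaginary parts,
\begin{align}
m_1^2m_2\sin A&=2r(1-r)\sin\delta\,(1-\cos\delta),\notag\\
m_1^3m_3\sin B&=4r(1-r^2)\sin^3\delta,\notag\\
m_1m_2m_3\sin(B-A)&=2r(1-r)\sin\delta\,(1-\cos\delta)(1+2\cos\delta).\label{BA}
\end{align}
Since $H$ is continuous and vanishes at $r=0$, the first two identities give $H(\Omega)\subset(0,\pi)^2$.

\medskip
\textbf{Step 1}- We compute the Jacobian. We have
$$\partial_r\psi_l=\frac{\sin l\delta}{m_l^2},\qquad\partial_\delta\psi_l=\frac l2\Big(1-\frac{1-r^2}{m_l^2}\Big),\qquad m_l^2=1+r^2+2r\cos l\delta.$$
The Jacobian of $H$ equals the determinant with rows $(l,\partial_r\psi_l,\partial_\delta\psi_l)$, $l=1,2,3$. Multiplying row $l$ by $m_l^2$ and operating on the columns gives
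\begin{equation}\label{jac}
\begin{split}
\det\frac{\partial(A,B)}{\partial(r,\delta)}&=-\frac{r(1-r^2)}{(m_1m_2m_3)^2}
\begin{vmatrix}1&\cos\delta&\sin\delta\\2&2\cos2\delta&\sin2\delta\\3&3\cos3\delta&\sin3\delta\end{vmatrix}\\
&=-\frac{8r(1-r^2)\sin^3\delta\,(1-\cos\delta)^2}{(m_1m_2m_3)^2}.
\end{split}
\end{equation}
So $H$ is a local diffeomorphism on $\Omega$.

\medskip
\textbf{Step 2}- Let $(r,\delta)\in\Omega$ tend to $(r_0,\delta_0)\in\partial\Omega$. We check that every limit point of $H$ lies on $\partial D$. This boundary consists of the segments $\{0\}\times[0,\pi]$ and $[0,\pi]\times\{\pi\}$ and the graph of $h$.
\begin{itemize}
\item If $r_0<1$, then $H\to(0,0)$.
\item If $r_0=1$ and $\delta_0<\pi/2$, then $\psi_1\to\delta_0/2$ and $\psi_2\to\delta_0$, so $A\to0$.
\item If $r_0=1$ and $\pi/2\leq\delta_0<\pi$, then $\psi_1\to\delta_0/2$ and $\psi_3\to3\delta_0/2-\pi$, so $B\to\pi$.
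\item If $(r_0,\delta_0)=(1,\pi)$, pass to a subsequence with $(\pi-\delta)/(1-r)\to x\in[0,\infty]$. Then $(\psi_1,\psi_2,\psi_3)\to(\arctan x,0,\arctan3x)$, so the limit of $H$ lies on the graph of $h$.
\end{itemize}
Hence the bounded open set $H(\Omega)$ has its boundary in $\partial D$. The exterior of the Jordan domain $D$ is connected and unbounded, so it does not meet $H(\Omega)$, and therefore $H(\Omega)\subset D$. The list above also shows that $H:\Omega\to D$ is proper, so it is a covering map. As $D$ is simply connected and $\Omega$ is connected, $H$ is a diffeomorphism.

\medskip
\textbf{Step 3}- Let $\theta$ be regular. By reflection we may assume $\delta>0$. Condition \eqref{twin} for $\Lambda=\{1,2,3\}$ means that $\phi_1'\equiv\phi_1\pmod\pi$ and $H'-H\in\pi\Z^2$. The first condition fixes $\beta'$ modulo $\pi$ once $(r',\delta')$ is chosen. Since $H'\in D\cup\{0\}\cup(-D)$, the second leaves two possibilities.

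If $H'=H$, then $\theta'\in\{\theta,\theta+\pi\}$. Otherwise $H'=H-(\pi,\pi)$. This equation has a solution $(r',\delta')$, necessarily unique, if and only if $(\pi-A,\pi-B)\in D$, that is, $B<\pi-h(\pi-A)$. When $\delta\geq2\pi/3$, \eqref{BA} gives $B\leq A<\pi-h(\pi-A)$. This proves the first statement. For the twin,
$$\phi'_2-\phi_2\equiv2(\phi'_1-\phi_1)-(A'-A)\equiv\pi\pmod{2\pi},$$
so $f^{\star2}$ and $(f')^{\star2}$ have opposite signs. This proves the second. \qed

\subsection{Proof of Theorem~\ref{param} (parametric estimation)}

From now on, $c$ and $C$ denote positive constants that may change from line to line and never depend on $n$, $a$ or $b$. Put
$$\Delta(\theta,\theta')=|e^{i\phi_1}-e^{i\phi'_1}|+\|H-H'\|.$$
This is a continuous and bounded function. We claim that $\|\theta'-\theta\|\leq C\Delta(\theta,\theta')/\omega(\theta)$ for $\theta,\theta'\in\Theta$ with $\theta$ regular. If $\Delta\geq c\,\omega(\theta)$, this holds because $\tilde\Theta$ is bounded. If $\Delta<c\,\omega(\theta)$, Lemma~\ref{inverse} below gives the bound for $p$ and $\delta$, and the bound for $\beta=\psi_1-\phi_1$ follows. Lemma~\ref{contrast} then gives the theorem. \qed

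\begin{lemma}\label{contrast}
Under Assumption~\ref{A3} or~\ref{A4}, $\E\,\Delta(\theta_0,\hat\theta_n)^2\leq C/n$, where $C$ depends only on $P$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $\mathcal Z_l=2\pi\Z$ if $I_l=[0,\infty)$ and $\mathcal Z_l=\pi\Z$ if $I_l=\R$. Put
$$\epsilon(\theta,\theta')=\max_{1\leq l\leq m}\dist(\phi_l-\phi_l',\mathcal Z_l).$$
We first show that $\Delta\leq C\epsilon$ on $\Theta^2$. It is enough to do so for the largest set $\Theta$, which corresponds to $a=b=0$ and is compact. Note that $H-H'$ is within $5\epsilon$ of $\pi\Z^2$.

If $\epsilon=0$, then $\Delta=0$. Indeed $e^{i\phi_1}=e^{i\phi_1'}$ by the choice of $\mathcal Z_1$. If one of the parameters is not regular, then $H-H'\in\pi\Z^2$ forces $H=H'=0$. If both are regular, then $\theta'\in\{\theta,\theta+\pi\}$, so $H=H'$. Under Assumption~\ref{A3} this is Step 3 above. Under Assumption~\ref{A4} it is Lemma 3 of \cite{LPN}, which states that two regular parameters with $|\delta|,|\delta'|\neq2\pi/3$ are never $\{1,2,3,4\}$-twins.

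By compactness there is $\epsilon_0>0$ such that $\epsilon\leq\epsilon_0$ implies $\Delta\leq1$. In that case the point of $\pi\Z^2$ nearest to $H-H'$ is the origin, and $\Delta\leq6\epsilon$. If $\epsilon>\epsilon_0$, then $\Delta\leq C\epsilon$ because $\Delta$ is bounded.

Now define $S$ as $S_n$, with $g^{\star l}$ in place of $\widehat{g^{\star l}}$, and let $Z^2=\sum_{l=1}^m|\widehat{g^{\star l}}-g^{\star l}|^2$. Then $|S_n^{1/2}-S^{1/2}|\leq Z$ on $\Theta$ and $S(\theta_0)=0$, so $S(\hat\theta_n)^{1/2}\leq2Z$. Since $\dist(e^{ix},I_l)\geq\dist(x,\mathcal Z_l)/\pi$,
$$S(\hat\theta_n)^{1/2}\geq\pi^{-1}\kappa(1-2P)^2\,\epsilon(\theta_0,\hat\theta_n).$$
Thus $\Delta(\theta_0,\hat\theta_n)\leq CZ$, and $\E Z^2\leq1/n$.
\end{proof}

For regular $\theta$ we use the coordinates $\xi=(\log r,\log\tan(|\delta|/2))$. When $\delta>0$, the corresponding derivatives are $r\partial_r$ and $\sin\delta\,\partial_\delta$. Fix $r_1\in(P/(1-P),1)$. Let $\mathcal B(\theta)$ be the closed disc centered at $\xi(\theta)$, with a radius that depends only on $P$ and is so small that $r\leq r_1$ on the disc whenever $p\leq P$. On $\mathcal B(\theta)$, each of $r$, $|\delta|$ and $\pi-|\delta|$ varies by a bounded factor.

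\begin{lemma}\label{inverse}
There are $c\in(0,1)$ and $C$, depending only on $P$, with the following property. If $p,p'\leq P$ and $\|H-H'\|<c\,\omega(\theta)$, then $\theta'$ is regular, $\delta'$ has the sign of $\delta$, $\xi(\theta')\in\mathcal B(\theta)$ and
$$\|\xi(\theta')-\xi(\theta)\|\leq C\|H-H'\|/\omega(\theta).$$
\end{lemma}

\begin{proof}
Assume $\delta>0$. The map $H$ is analytic for $|r|<1$. It vanishes at $r=0$ and at $\delta=\pi$. It vanishes to order three at $\delta=0$, because it is odd and $\psi_l=lp\delta+O(\delta^3)$. Hence $H$ is $r\delta^3(\pi-\delta)$ times a smooth function on $[0,r_1]\times[0,\pi]$, and the entries of its differential in the coordinates $\xi$ are at most $Cr\delta^3(\pi-\delta)$. By \eqref{jac}, the determinant of this differential has modulus at least $cr^2\delta^8(\pi-\delta)^4$. Its inverse therefore has norm at most $C/\omega(\theta)$ on $\mathcal B(\theta)$.

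Lift the segment from $H$ to $H'$, starting at $\xi(\theta)$. As long as the lift stays in $\mathcal B(\theta)$, its length is at most $C\|H-H'\|/\omega(\theta)$. For small $c$ it cannot reach the boundary of the disc, so the whole segment lifts. In particular $H'\in D$, and by Theorem~\ref{three} the endpoint of the lift is $\xi(\theta')$.
\end{proof}

\subsection{Proof of Theorem~\ref{minimax} (upper bound)}

Let $\hat g_L(x)=\sum_{|l|\leq L}\widehat{g^{\star l}}e^{ilx}$. For every $l\in\Z$,
$$M^l(\hat\theta_n)\,(\hat f-f)^{\star l}=(\hat g_{\hat L}-g)^{\star l}+f^{\star l}\big(M^l(\theta_0)-M^l(\hat\theta_n)\big).$$
Since $M^0=1$ and $M^{-l}=\overline{M^l}$, it follows that
$$(1-2P)\|\hat f-f\|_2\leq\|\hat g_{\hat L}-g\|_2+R\sup_{l\geq1}l^{-s}|M^l(\theta_0)-M^l(\hat\theta_n)|.$$
By Lemma~\ref{contrast} and Lemma~\ref{mult} below, the last term has second moment at most $C\Psi_n$. For the first term, $g\in W(s,R)$ gives $\E\|\hat g_L-g\|_2^2\leq R^2L^{-2s}+(2L+1)/n$. We apply Lemma~\ref{oracle} below with $L\in\mathcal L$ of order $n^{1/(2s+1)}$. As $\#\mathcal L\leq1+\log_2n$, we get $\E\|\hat g_{\hat L}-g\|_2^2\leq Cn^{-2s/(2s+1)}$. \qed

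\begin{lemma}\label{mult}
For all $\theta,\theta'\in\Theta_{a,b}$ and $l\geq1$,
$$l^{-2s}|M^l(\theta)-M^l(\theta')|^2\leq C\big(1+n\Delta(\theta,\theta')^2\big)\Psi_n.$$
\end{lemma}

\begin{proof}
The quantity
$$N^l=M^le^{-il\phi_1}=(1-p)e^{-il\psi_1}+pe^{il(\delta-\psi_1)}$$
depends only on $(r,\delta)$, and it is conjugated when $\delta$ changes sign. Let $G_l(y)=\min(l^2y^2,\,1+l\sin y)$. We claim that, for $r\leq r_1$ and $\delta\in[0,\pi]$,
\begin{equation}\label{N}
|N^l-1|+|r\partial_rN^l|+|\sin\delta\,\partial_\delta N^l|\leq CrG_l(\delta).
\end{equation}
The bound $Cr(1+l\sin\delta)$ holds because $\psi_1$, $r\partial_r\psi_1$ and $\sin\delta\,\partial_\delta\psi_1$ are all $O(r\sin\delta)$. For the bound $Crl^2\delta^2$, put $E(x)=e^{ix}-1-ix$ and write
$$N^l-1=(1-p)E(-l\psi_1)+pE\big(l(\delta-\psi_1)\big)+il(p\delta-\psi_1).$$
Here $|E(x)|\leq x^2/2$ and $|\dot E(x)|\leq|x|$, while $p\delta-\psi_1$ is $r\delta^3$ times a smooth function. This proves \eqref{N}.

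Let $K=\max(1,\sqrt n\,\Delta(\theta,\theta'))$ and $\epsilon=K/\sqrt n$. We next show that
\begin{equation}\label{NN}
|N^l(\theta)-N^l(\theta')|\leq C\max_{y\in\{|\delta|,|\delta'|\}}\min\Big(1,\frac\epsilon{y^5(\pi-y)^3}\Big)G_l(y).
\end{equation}
Let $c$ be as in Lemma~\ref{inverse}. If $\epsilon<c\,\omega(\theta)$, that lemma, \eqref{N} and the mean value inequality on $\mathcal B(\theta)$ bound the left side by $CrG_l(|\delta|)\epsilon/\omega(\theta)$, which gives \eqref{NN}. The case $\epsilon<c\,\omega(\theta')$ is symmetric. In the remaining case, both parameters satisfy $r\leq C\min\big(1,\epsilon|\delta|^{-5}(\pi-|\delta|)^{-3}\big)$, and we apply the bound on $|N^l-1|$ to each of them.

For $a\leq y\leq\pi/2$, the expression under the maximum in \eqref{NN} is at most
$$CK\min(1,n^{-1/2}y^{-5})\min(l^2y^2,ly),$$
which is largest on $[a,\infty)$ at $y=a_n$. For $y=\pi-\eta$ with $b\leq\eta\leq\pi/2$, it is at most $CK\min(1,n^{-1/2}\eta^{-3})(1+l\eta)$, which is largest on $[b,\infty)$ at $\eta=b_n$. Finally $|e^{il\phi_1}-e^{il\phi'_1}|\leq l\epsilon\leq Kl/(\sqrt n\,b_n^2)$. Altogether,
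$$|M^l(\theta)-M^l(\theta')|\leq CK\min\Big(1,\ \frac{\min(l^2a_n^2,la_n)}{\sqrt n\,a_n^5}+\frac1{\sqrt n\,b_n^3}+\frac l{\sqrt n\,b_n^2}\Big).$$
If $s\leq1$, we conclude with the inequality $\min(1,x)\leq x^s$. If $s\geq1$, we use $\min(x^2,x)\leq x^{s\wedge2}$ and $l/b_n^2\leq l^s/b_n^3$.
\end{proof}

The next lemma is a standard model selection bound. We include a proof because $g$ need not be bounded when $s\leq1/2$.

\begin{lemma}\label{oracle}
For every square integrable density $g$ and every $L\in\mathcal L$,
$$\E\|\hat g_{\hat L}-g\|_2^2\leq3\,\E\|\hat g_L-g\|_2^2+4\,\frac{2L+1}n+\frac{\#\mathcal L\,\|g\|_2^2}n.$$
\end{lemma}

\begin{proof}
Let $d_L=2L+1$ and $V_L=\sum_{|l|\leq L}|\widehat{g^{\star l}}-g^{\star l}|^2$. The definition of $\hat L$ and the Cauchy--Schwarz inequality give
$$\|\hat g_{\hat L}-g\|_2^2\leq\|\hat g_L-g\|_2^2+2\|\hat g_{\hat L}-\hat g_L\|_2V_{L\vee\hat L}^{1/2}+\frac{d_L-d_{\hat L}}n.$$
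Using $2xy\leq x^2/4+4y^2$ and $d_{L\vee\hat L}\leq d_L+d_{\hat L}$, we get
$$\frac12\|\hat g_{\hat L}-g\|_2^2\leq\frac32\|\hat g_L-g\|_2^2+\frac{2d_L}n+\sum_{L'\in\mathcal L}\Big(4V_{L'}-\frac{d_{L'}}n\Big)_+.$$
Expand $V_L$ as a double sum over the observations. The diagonal terms contribute at most $d_L/(\pi^2n)$. The rest is a degenerate $U$-statistic $U_L$, whose kernel is the Hoeffding projection of $k_L(x,y)=(2\pi)^{-2}\sum_{|l|\leq L}e^{il(x-y)}$. So
$$\E U_L^2\leq\frac2{n^2}\,\E k_L(X_1,X_2)^2=\frac1{2\pi^2n^2}\sum_{|l|,|l'|\leq L}|g^{\star(l-l')}|^2\leq\frac{d_L\|g\|_2^2}{2\pi^2n^2}.$$
Since $4/\pi^2<1/2$, we have $(4V_L-d_L/n)_+\leq(4U_L-d_L/(2n))_+\leq8nU_L^2/d_L$. The expectation of the last quantity is at most $\|g\|_2^2/(2n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{minimax} (lower bound)}

Denote the minimax risk by $\mathcal R_n$. Let $f_*=\frac1{2\pi}+2\kappa_1\sum_{l=1}^4\cos(lx)$, with $\kappa_1>\kappa$ so close to $\kappa$ that $f_*$ is positive and has Sobolev norm less than $R$. There is $c_0>0$ with the following property. Multiply each of the four harmonics of $f_*$ by a number in $[1-c_0,1+c_0]$, and add a real trigonometric polynomial with frequencies at least $5$ whose uniform and Sobolev norms are at most $c_0$. The result belongs to $\F\cap W(s,R)$ and is bounded below by $c_0$.

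All the densities used below have this form. Their mixtures are also bounded below by $c_0$, so the Kullback--Leibler divergence between two of these mixtures is at most $C\|g-g'\|_2^2$.

\medskip
\textbf{Step 1}- We construct two curves along which the first four phases hardly move. Let $p_1=\min(P,1/20,c_0/4)$ and
$$k_0(p)=p(1-p)(1-2p),\qquad k_1(p)=\frac{p(1-p)}{1-2p}.$$
For $p\in[0.9p_1,p_1]$, define $\theta(p)$ by one of the following rules:
\begin{align*}
&\text{(a)}\quad\delta=a_n\big(k_0(p_1)/k_0(p)\big)^{1/3},\quad\beta=p\delta;\\
&\text{(b)}\quad\delta=\pi-\eta,\quad\eta=b_nk_1(p_1)/k_1(p),\quad\beta=-p\eta.
\end{align*}
Set $(x_n,q)=(a_n,5)$ in case (a) and $(x_n,q)=(b_n,3)$ in case (b). Since $n\geq2^{10}$, we have $x_n\leq1/2$. Moreover $\delta$ in case (a), and $\eta$ in case (b), lie in $[x_n,1.2x_n]$. So both curves lie in $\Theta$.

Taylor's formula gives, for $1\leq l\leq4$ and suitable smooth functions $u_l$,
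\begin{align*}
&\text{(a)}\quad\phi_l=-\tfrac16l^3k_0(p)\delta^3+\delta^5u_l(p,\delta),\\
&\text{(b)}\quad\phi_l=2lk_1(p)\eta\,\mathbf 1_{\{l\text{ odd}\}}+\eta^3u_l(p,\eta).
\end{align*}
In each case the first term is constant along the curve, so $|d\phi_l/dp|\leq Cx_n^q$. Put
$$e_n=n^{-1/2}x_n^{-q}\leq1,\qquad p_2=p_1(1-e_n/10).$$
As $p$ runs over $[p_2,p_1]$, the phases $\phi_1,\dots,\phi_4$ vary by at most $C/\sqrt n$.

Let $\theta=\theta(p_1)$ and $\theta'=\theta(p)$ with $p\in[p_2,p_1]$. Take either $f=f_*$ or $f=f_*+2c_1L^{-s}\cos(Lx)$, where $L\geq5$ and $c_1$ is a small constant. Define the real function $f'$ by
$$(f')^{\star l}=f^{\star l}\,\Big|\frac{M^l(\theta)}{M^l(\theta')}\Big|\quad(|l|\leq4),\qquad(f')^{\star l}=f^{\star l}\,\frac{M^l(\theta)}{M^l(\theta')}\quad(|l|\geq5).$$
By the choice of $p_1$ and $c_1$, both $f$ and $f'$ have the required form. The two mixtures differ only through their first four phases, so $\|g_{\theta,f}-g_{\theta',f'}\|_2^2\leq C/n$. The divergence between the laws of the samples is therefore bounded, and the two-point bound \citep[Theorem 2.2]{Tsy} gives
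\begin{equation}\label{two}
\mathcal R_n\geq c\|f-f'\|_2^2.
\end{equation}

\medskip
\textbf{Step 2}- We first use the change in $|M^l|^2=1-4p(1-p)\sin^2(l\delta/2)$, taking $\theta'=\theta(p_2)$.

On curve (b), $\sin^2(\delta/2)$ increases with $p$ and is bounded below. Hence $|M^1(\theta')|-|M^1(\theta)|\geq ce_n$, and \eqref{two} with $f=f_*$ gives
\begin{equation}\label{lb1}
\mathcal R_n\geq c/(nb_n^6).
\end{equation}
On curve (a), as long as $l\delta\leq\pi$,
$$\frac d{dp}\log\Big(p(1-p)\sin^2\frac{l\delta}2\Big)=\frac{1-2p}{p(1-p)}-l\delta\cot\Big(\frac{l\delta}2\Big)\frac{\dot k_0(p)}{3k_0(p)}\geq\frac{1-2p}{3p(1-p)},$$
because $y\cot(y/2)\leq2$ and $0<\dot k_0/k_0\leq(1-2p)/(p(1-p))$. Hence $|M^l(\theta')|-|M^l(\theta)|\geq ce_nl^2a_n^2$. We use this with $l=1$ and $f=f_*$, and then with $l=L=\lceil1/a_n\rceil$. This gives
\begin{equation}\label{lb2}
\mathcal R_n\geq c\,\frac{a_n^4}{na_n^{10}}\qquad\text{and}\qquad\mathcal R_n\geq c\,\frac{a_n^{2s}}{na_n^{10}}.
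\end{equation}
The second choice requires $L\geq5$. If $L\leq4$, then $a_n\geq1/4$ and the second bound follows from the first.

\medskip
\textbf{Step 3}- We now reverse the sign of one harmonic. Along curve (a), $\beta/a_n$ is a nonzero constant times $p^{2/3}\big((1-p)(1-2p)\big)^{-1/3}$. Along curve (b), $\beta/b_n$ is a nonzero constant times $(1-2p)/(1-p)$. In both cases $|\beta(p_1)-\beta(p_2)|\geq ce_nx_n$. So there is an integer $L$ with
$$5\leq L\leq\frac C{e_nx_n},\qquad L\,|\beta(p_1)-\beta(p_2)|\geq2\pi.$$
The phase $\phi_L=\psi_L-L\beta$ is continuous in $p$, and $|\psi_L|<\pi/2$. Hence for some $p\in[p_2,p_1]$ it differs by exactly $\pi$ from its value at $p_1$. For this $p$ we have $(f')^{\star L}<0$, while $f^{\star L}=c_1L^{-s}$. By \eqref{two}, $\mathcal R_n\geq c(e_nx_n)^{2s}$. For the two curves this reads
\begin{equation}\label{lb3}
\mathcal R_n\geq c\,\frac{a_n^{2s}}{(na_n^{10})^s}\qquad\text{and}\qquad\mathcal R_n\geq\frac c{(nb_n^4)^s}.
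\end{equation}
The bounds \eqref{lb1}, \eqref{lb2} and \eqref{lb3} give the last three terms of \eqref{rate}.

\medskip
\textbf{Step 4}- It remains to obtain the first term. If $s<1/2$, it is smaller than $n^{-s}\leq(nb_n^4)^{-s}$, and we are done. If $s\geq1/2$, fix $\theta\in\Theta$, let $N=\lceil n^{1/(2s+1)}\rceil$ and consider
$$f_\sigma=f_*+c_2n^{-1/2}\sum_{l=5}^{N+4}\sigma_l\cos(lx),\qquad\sigma_l\in\{0,1\}.$$
Since $N\leq2\sqrt n$ and $N^{2s+1}\leq Cn$, these densities have the required form when $c_2$ is small. Changing one $\sigma_l$ changes the mixture by at most $c_2n^{-1/2}$ in norm, so the divergence between the laws of the samples stays bounded. Assouad's lemma \citep[Theorem 2.12]{Tsy} gives $\mathcal R_n\geq cN/n\geq cn^{-2s/(2s+1)}$. \qed

\medskip

All the densities in this proof are even, except $f'$ in the second bound of \eqref{lb2}. That bound is needed only when $1<s<2$. For $a=0$ it coincides with the first bound of \eqref{lb3}, and for fixed $a>0$ it is of order $1/n$. This proves Remark~\ref{even}.

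\end{document}
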